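\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.00in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{heuristic*}{Heuristic}

\numberwithin{equation}{section}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
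\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title[Riemann--Roch functions of nef divisors]{The Riemann--Roch function of a nef and big divisor is almost arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(D\) be a nef and big divisor on a smooth projective variety \(X\) in characteristic zero. The Riemann--Roch problem for \(D\) amounts to describing the difference \(h^0(X,mD)-\chi(X,mD)\) for large \(m\). We show that this difference can be any function \(f:\N\to\N\) computable in space \(O(\log m)\). More precisely, there is such a divisor on a rational variety over \(\Q\) with \(h^1(X,mD)=f(m)\) and \(h^i(X,mD)=0\) for \(i\geq2\) and \(m\gg0\). For example, \(h^1(X,mD)\) can grow like \(m^{\pi}\), or count the primes up to \(m\). Conversely, every function arising in this way over \(\Q\) is computable in space \(O((\log m)^2)\).
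\end{abstract}

\maketitle

\section{Introduction}

The Riemann--Roch problem for a divisor \(D\) on a smooth projective variety \(X\) is to describe the function \(m\mapsto h^0(X,mD)\) for large \(m\). On surfaces it has a complete answer.

\begin{theorem*}[Zariski~\cite{zariski}, Cutkosky--Srinivas~\cite{cs}]
Let \(D\) be an effective divisor on a smooth projective surface \(X\) in characteristic \(0\). For large \(m\), the function \(h^0(X,mD)\) is the sum of a polynomial of degree at most \(2\) and a periodic function.
\end{theorem*}

In higher dimensions even the leading term can be complicated: Cutkosky and Srinivas found a divisor on a threefold with irrational volume. Such divisors are not nef. If \(D\) is nef, then \(h^i(X,mD)=O(m^{\dim X-i})\) by \cite[Theorem 1.4.40]{lazarsfeld}. Thus \(h^0(X,mD)\) agrees with the polynomial \(\chi(X,mD)\) up to a correction of order \(O(m^{\dim X-1})\), and the problem is to understand this correction.

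The correction is eventually a quasi-polynomial when \(D\) is semiample. For any nef \(D\), it disappears if a fixed sufficiently ample divisor is added to \(mD\)~\cite{fujita}. One may therefore ask whether it is a quasi-polynomial for all nef and big divisors in characteristic \(0\), whether its order of growth is at least an integer, and in general which functions occur. Our main result is that nearly every function occurs which is not ruled out by the cost of computing it.

\begin{theorem}
\label{main}
Let \(f:\N\to\N\) be computable in space \(O(\log m)\). There exist a smooth projective rational variety \(X\) over \(\Q\) and a nef and big Cartier divisor \(D\) on \(X\) such that, for all sufficiently large \(m\),
\[
h^1(X,mD)=f(m),\qquad h^i(X,mD)=0\quad(i\geq 2).
\]
In particular, \(h^0(X,mD)=\chi(X,mD)+f(m)\) for these \(m\).
\end{theorem}

The hypothesis is recalled in Definition~\ref{space}. It holds for \(\floor{\sqrt m}\), for \(\floor{\log_2m}\), and for the number of primes up to \(m\). It is also close to necessary: by Proposition~\ref{converse}, every function \(h^i(X,mD)\) defined over \(\Q\) is polynomially bounded and computable in space \(O((\log m)^2)\).

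\begin{corollary}
\label{consequences}
Each of the following holds for some nef and big divisor \(D\) on a smooth projective rational variety \(X\) over \(\Q\).
\begin{enumerate}
\item There are constants \(C_1,C_2>0\) with \(C_1m^\alpha<h^1(X,mD)<C_2m^\alpha\) for \(m\gg0\). Here \(\alpha\) may be any positive real algebraic number, or \(\pi\), or \(e\).
\item The series \(\sum_m h^0(X,mD)t^m\) has the unit circle as a natural boundary.
\item No algorithm decides, given \(k\geq1\), whether \(m\mapsto h^0(X,mkD)\) is eventually a polynomial.
\end{enumerate}
\end{corollary}

The closest earlier examples known to us come from the Picard groups of curves. In characteristic \(p\), Cutkosky and Srinivas used them to show that periodicity fails on surfaces~\cite{cs}, and Cutkosky gave a line bundle on a nonreduced scheme whose \(m^{\text{th}}\) power has sections exactly when \(m\) is a power of \(p\)~\cite{cutkosky}. In characteristic \(0\), Cutkosky, Herzog and Reguera showed that the multivariable Poincar\'e series of a resolution of a surface singularity can be irrational when its Picard group is not semiabelian~\cite{chr}. Our construction also uses the additive gluing parameters of a singular curve, but with matrices in place of scalars.

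\section{Preliminaries}

All schemes are defined over \(\Q\). Nefness, bigness and dimensions of cohomology groups are unchanged by field extension, so Theorem~\ref{main} gives examples over every field of characteristic \(0\). We write \(\P(\cE)\) for the bundle of one-dimensional quotients of \(\cE\), and \(M^m\) for a tensor power of a line bundle.

We will use Fujita's vanishing theorem in the following form (\cite{fujita}, \cite[Theorem 1.4.35]{lazarsfeld}). If \(\cF\) is a coherent sheaf on a projective scheme \(Z\) and \(H\) is an ample line bundle, then there is a \(c_0\) such that
\[
H^i(Z,\cF\otimes H^c\otimes M)=0
\]
for all \(i\geq1\), all \(c\geq c_0\), and all nef line bundles \(M\).

Suppose that \(\cG\) is a vector bundle on a variety \(P\), and that \(s:\cG\to\cO_P\) has cokernel \(\cO_Z\). We write \(K(s)\) for the Koszul complex of \(s\), with \(\bigwedge^k\cG\) in degree \(-k\), and \(\HH^i\) for hypercohomology. We do not assume that \(Z\) has the expected codimension. The cohomology sheaves \(\cH^{-k}(K(s))\) are always coherent \(\cO_Z\)-modules, and \(\cH^0(K(s))=\cO_Z\).

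\begin{definition}
\label{space}
A function \(f:\N\to\N\) is \emph{computable in space \(O(S(m))\)} if some deterministic Turing machine, given \(m\) in binary, writes \(f(m)\) in binary while using \(O(S(m))\) tape cells, including those of the output. For \(S(m)=\log m\), this forces \(f\) to be bounded by a polynomial.
\end{definition}

It is more convenient for us to compute with bounded counters. Set \(B_m=\{0,\ldots,m\}^n\), and let \(e_1,\ldots,e_n\) be the standard basis of \(\mathbb Z^n\).

\begin{definition}[{cf.\ \cite{fmr}}]
A \emph{counter machine} with \(n\) counters has a finite set of states, including two terminal states \(\mathrm{acc}\) and \(\mathrm{rej}\) and a nonterminal initial state \(q_0\). Each nonterminal state \(q\) is assigned an index \(j\), two states \(q'\) and \(q''\), and one of two instructions. For a given \(m\), the instructions act on pairs \((q,b)\) with \(b\in B_m\) as follows.
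\begin{itemize}
\item \emph{Decrease}: go to \((q',b-e_j)\) if \(b_j>0\), and to \((q'',b)\) otherwise.
\item \emph{Increase}: go to \((q',b+e_j)\) if \(b_j<m\), and to \((q'',b)\) otherwise.
\end{itemize}
\end{definition}

The next lemma is a form of the standard simulation of a Turing machine by counters~\cite{fmr,hartmanis}.

\begin{lemma}
\label{counter}
If \(f\) is computable in space \(O(\log m)\), then there is a counter machine with the following property for all \(m\gg0\). For every \(b\in B_m\), the run starting at \((q_0,b)\) ends at either \((\mathrm{acc},b)\) or \((\mathrm{rej},b)\), and the first case occurs for exactly \(f(m)\) values of \(b\).
\end{lemma}

\begin{proof}
Choose \(d\) with \(f(m)\leq(m+1)^d\) for \(m\gg0\). For a suitable \(n>d\), the machine will accept exactly when \(b_{d+1}=\cdots=b_n=0\) and
\begin{equation}
\label{predicate}
\sum_{j=1}^d b_j(m+1)^{j-1}<f(m).
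\end{equation}
There are \(f(m)\) such tuples, and a Turing machine can decide \eqref{predicate} in space \(O(\log m)\).

A counter can be tested for zero without changing it, by trying to decrease it and then undoing the decrease. Our machine first rejects unless \(b_{d+1}=\cdots=b_n=0\), and afterwards uses these counters as working space. By loops involving a few spare counters it can copy a counter, load the value \(m\), and divide by \(2\) with remainder. It can also test whether a value \(c\) satisfies \(2c+1\leq m\), and if so replace \(c\) by \(2c\) or \(2c+1\).

A binary word can be stored as the integer whose expansion is \(1\) followed by that word. With the operations above, one counter then acts as a stack with room for at least \(\floor{\log_2m}-1\) bits. A fixed number of counters therefore acts as a stack of any prescribed size \(O(\log m)\), with the state recording which counter holds the top. Two such stacks hold the portions of a Turing tape on either side of the head. In this way the machine writes out \(m,b_1,\ldots,b_d\) in binary and decides \eqref{predicate}, preserving the values \(b_1,\ldots,b_d\). It then resets the working counters to \(0\) and stops.
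\end{proof}

The link between these machines and geometry is a class of linear equations. For \(b\in B_m\), write \(\bar b_j=m-b_j\). On functions \(\phi:B_m\to\Q\) we consider the \(4n\) operators given by multiplication by \(b_j\), multiplication by \(\bar b_j\), and
\[
(T_j^-\phi)(b)=b_j\,\phi(b-e_j),\qquad (T_j^+\phi)(b)=\bar b_j\,\phi(b+e_j).
\]
Whenever the argument on the right lies outside \(B_m\), its coefficient vanishes and we take the term to be \(0\).

\begin{definition}
A \emph{difference system} \(\Sigma\) is a finite list of homogeneous linear equations in finitely many unknown functions \(B_m\to\Q\). Each equation is a linear combination of the unknowns and their images under these \(4n\) operators, with rational coefficients independent of \(m\) and \(b\). We write \(\sigma_\Sigma(m)\) for the dimension of the space of solutions.
\end{definition}

\section{Main example}

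\begin{example}
\label{curve}
Fix a difference system \(\Sigma\). Let \(V_j\) be the vector space with basis \(x_j,y_j\), and set \(S_m=\bigotimes_{j=1}^n\Sym^mV_j\). The monomials \(\prod_jx_j^{b_j}y_j^{\bar b_j}\) form a basis of \(S_m\), and so \(S_m^\vee\) is the space of functions on \(B_m\). The operators \(b_j\), \(\bar b_j\), \(T_j^-\), \(T_j^+\) are the transposes of the derivations
\[
x_j\partial_{x_j},\qquad y_j\partial_{y_j},\qquad y_j\partial_{x_j},\qquad x_j\partial_{y_j}.
\]
We list these derivations as \(\theta_1,\ldots,\theta_r\), where \(r=4n\).

Let \(U\) have a basis indexed by the equations of \(\Sigma\), and \(U'\) a basis indexed by the unknowns. The coefficients of \(\Sigma\) give linear maps \(A_0,\ldots,A_r:U\to U'\) such that the solutions of \(\Sigma\) form the kernel of the transpose of
\[
\Phi_m=A_0\otimes1+\sum_{i=1}^rA_i\otimes\theta_i\ :\ U\otimes S_m\to U'\otimes S_m.
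\]
Thus \(\sigma_\Sigma(m)=\dim\coker\Phi_m\). After adding equations \(0=0\), we may assume that \(\dim U\geq\dim U'\).

Choose distinct rational points \(p_1,\ldots,p_r\in\P^1\), and let \(\Delta\) be the subscheme \(2p_1+\cdots+2p_r\). Its ring of functions is \(\Lambda=\prod_i\Q[\epsilon_i]/(\epsilon_i^2)\); note that \(\epsilon_i\epsilon_k=0\) for all \(i\) and \(k\). Let \(\nu:\P^1\to C\) be the map which collapses \(\Delta\) to a single reduced point \(o\), as in \cite[Ch.\ IV, \S1]{serre}. Then \(C\) is an integral projective curve, and \(\cO_C\subset\nu_\ast\cO_{\P^1}\) is the subsheaf of functions whose restriction to \(\Delta\) is constant.

Suppose that \(V\) is a finite-dimensional vector space and \(g\) is a \(\Lambda\)-linear automorphism of \(V\otimes\Lambda\). Let \(\cV(g)\subset\nu_\ast(V\otimes\cO_{\P^1})\) be the subsheaf of sections whose restriction to \(\Delta\) lies in \(g(V\otimes1)\). If \(\tilde g\) is an invertible matrix of functions near \(\Delta\) which lifts \(g\), then \(\cV(g)=\tilde g(V\otimes\cO_C)\) near \(o\). It follows that \(\cV(g)\) is a vector bundle with \(\nu^\ast\cV(g)=V\otimes\cO_{\P^1}\), and that the construction commutes with tensor products and symmetric powers.

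We apply this to the automorphisms \(g_j=1+\sum_i\epsilon_i\,\theta_i|_{V_j}\), and set
\[
W=\P(\cV(g_1))\times_C\cdots\times_C\P(\cV(g_n)),\qquad M_W=\cO_W(1,\ldots,1).
\]
The line bundle \(M_W\) is ample relative to the projection \(\rho:W\to C\). It is also nef, because its pullback under the finite surjection \(\P^1\times(\P^1)^n\to W\) is \(\cO(0,1,\ldots,1)\).
\end{example}

\begin{theorem}
\label{realization}
For every difference system \(\Sigma\), there exist a smooth projective rational variety \(X\) and a nef and big divisor \(D\) on \(X\) such that, for \(m\gg0\):
\begin{enumerate}
\item \(h^1(X,mD)=\sigma_\Sigma(m)\);
\item \(h^i(X,mD)=0\) for \(i\geq2\).
\end{enumerate}
\end{theorem}

\begin{heuristic*}
Here is an outline of the argument. A section of \(M_W^m\) is a polynomial in \(S_m\), constant along \(\P^1\), which satisfies a first-order gluing condition at each \(p_i\). These conditions involve the derivations \(\theta_i\). A coefficient sheaf lets us take arbitrary linear combinations of them, and so \(\coker\Phi_m\) appears as a group \(H^1\) on \(W\).

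It remains to remove the coefficient sheaf and the singularities. The sheaf can be absorbed into a nonreduced structure. The resulting scheme is then cut out in a smooth variety by a map of vector bundles. By perturbing this map with very positive terms, we obtain a nef bundle whose symmetric powers have the same higher cohomology as the twisted Koszul complex. An auxiliary elliptic curve kills the parts of this cohomology that we do not want.
\end{heuristic*}

\begin{lemma}
\label{sheaf}
There is a coherent sheaf \(\cT\) on \(W\) with \(H^1(W,\cT\otimes M_W^m)\cong\coker\Phi_m\) for all \(m\geq0\).
\end{lemma}

\begin{proof}
Let \(1_i\in\Lambda\) be the idempotent at \(p_i\), and choose a surjection \(R:U\to U'\). Define a \(\Q\)-linear map \(\lambda:U\otimes\Lambda\to U'\) by
\[
\lambda(u\otimes\epsilon_i)=-A_iu,\qquad \lambda(u\otimes1_1)=A_0u+Ru,\qquad\lambda(u\otimes1_2)=-Ru,
\]
and \(\lambda(u\otimes1_i)=0\) for \(i\geq3\). Then \(\lambda\) is surjective and \(\lambda(u\otimes1)=A_0u\). Since \(\cO_C\) acts on \(\Lambda\) through the residue field at \(o\), restriction to \(\Delta\) followed by \(\lambda\) is an \(\cO_C\)-linear map onto the skyscraper sheaf \(U'_o\). Let \(\cT_0\) be its kernel:
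\begin{equation}
\label{tzero}
0\to\cT_0\to\nu_\ast(U\otimes\cO_{\P^1})\to U'_o\to0.
\end{equation}

Set \(\cT=\rho^\ast\cT_0\). Because all products \(\epsilon_i\epsilon_k\) vanish, the \(g_j\) induce the automorphism \(g=1+\sum_i\epsilon_i\theta_i\) of \(S_m\otimes\Lambda\). The projective bundle formula gives
\[
H^1(W,\cT\otimes M_W^m)=H^1(C,\cT_0\otimes\cV(g)).
\]

Now tensor \eqref{tzero} with the vector bundle \(\cV(g)\). The middle term becomes \(\nu_\ast(U\otimes S_m\otimes\cO_{\P^1})\), for which \(H^0=U\otimes S_m\) and \(H^1=0\). The frame \(\tilde g\) identifies the right-hand term with \(U'\otimes S_m\). In this frame, a constant section \(v\in S_m\) has coordinates \(\tilde g^{-1}v\), which restrict to \(v-\sum_i\epsilon_i\theta_iv\) on \(\Delta\). The map on global sections is therefore
\[
u\otimes v\longmapsto\lambda(u\otimes1)\otimes v-\sum_i\lambda(u\otimes\epsilon_i)\otimes\theta_iv=\Phi_m(u\otimes v),
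\]
and the claim follows from the long exact sequence.
\end{proof}

We next transfer this group to a Koszul complex on a smooth variety.

\begin{lemma}
\label{koszul}
There exist a smooth projective rational variety \(P\), a line bundle \(M\) on \(P\), and a map of vector bundles \(s:\cG\to\cO_P\) with zero scheme \(Z\), such that \(M|_Z\) is nef and, for \(m\gg0\),
\[
\HH^1(P,K(s)\otimes M^m)\cong H^1(W,\cT\otimes M_W^m),\qquad \HH^i(P,K(s)\otimes M^m)=0\quad(i\geq2).
\]
\end{lemma}

\begin{proof}
By Fujita vanishing, there is a line bundle \(J\) on \(W\) with \(H^1(W,J\otimes M_W^m)=0\) for all \(m\geq0\). Form the square-zero extension
\[
Z_1=\Spec_W\bigl(\cO_W\oplus(\cT\otimes J^{-1})\bigr),
\]
and continue to write \(J\) and \(M_W\) for the pullbacks to \(Z_1\). Then
\begin{equation}
\label{zone}
H^1(Z_1,J\otimes M_W^m)=H^1(W,\cT\otimes M_W^m).
\end{equation}

Choose a line bundle \(H\) on \(Z_1\) such that \(H\), \(H\otimes J\) and \(H\otimes M_W\) are very ample. These embed \(Z_1\) in a product \(P_1\) of three projective spaces. The bundles \(J_1=\cO(-1,1,0)\) and \(M_1=\cO(-1,0,1)\) restrict to \(J\) and \(M_W\). Choose a vector bundle \(\cG_1\) and a map \(s_1:\cG_1\to\cO_{P_1}\) whose image is the ideal of \(Z_1\).

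Since \(M_W\) is ample relative to \(Z_1\to C\) and \(C\) is a curve, every coherent sheaf \(\cF\) on \(Z_1\) satisfies \(H^p(Z_1,\cF\otimes M_W^m)=0\) for \(p\geq2\) and \(m\gg0\). So for \(m\gg0\), the spectral sequence
\[
H^p\bigl(Z_1,\cH^{q}(K(s_1))\otimes J\otimes M_W^m\bigr)\Longrightarrow\HH^{p+q}(P_1,K(s_1)\otimes J_1\otimes M_1^m)
\]
is concentrated in the range \(p\leq1\), \(q\leq0\). Its abutment vanishes in degrees at least \(2\), and in degree \(1\) it is the group \eqref{zone}.

Now take a smooth plane cubic \(E\) with a rational point \(z\) of infinite order, the origin being a flex; for instance, \(y^2=x^3-2\) and \(z=(3,5)\). Let \(P_2\) be the blow-up of \(\P^2\) at \(z\), with exceptional curve \(F\) and hyperplane class \(h\), and identify \(E\) with its strict transform. Set \(M_2=\cO(3F-h)\) and \(J_2=\cO(-F)\). On \(E\), the bundle \(M_2\) has degree \(0\) and is not torsion, while \(J_2\) has degree \(-1\). Hence for \(m\geq1\),
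\begin{equation}
\label{elliptic}
R\Gamma(E,M_2^m)=0,\qquad R\Gamma(E,J_2\otimes M_2^m)\cong\Q[-1].
\end{equation}
Let \(s_2:\cO_{P_2}(-E)\to\cO_{P_2}\) be the inclusion, so that \(K(s_2)\) is a resolution of \(\cO_E\).

On \(P=P_1\times P_2\), omitting pullbacks from the notation, we take
\[
M=M_1\boxtimes M_2,\qquad\cG=\cG_1\oplus\cO(-E)\oplus(J_1\boxtimes J_2),\qquad s=(s_1,s_2,0).
\]
Then \(Z=Z_1\times E\), and \(M|_Z\) is nef. Since the last component of \(s\) is zero,
\[
K(s)\cong\bigl(K(s_1)\boxtimes K(s_2)\bigr)\otimes\bigl(\cO_P\oplus(J_1\boxtimes J_2)[1]\bigr).
\]
Twist by \(M^m\), and apply the K\"unneth formula together with \eqref{elliptic}. The summand coming from \(\cO_P\) has no hypercohomology, and in the other summand the two shifts cancel. We obtain
\[
\HH^i(P,K(s)\otimes M^m)\cong\HH^i(P_1,K(s_1)\otimes J_1\otimes M_1^m)
\]
for all \(i\), and the groups on the right were computed above for \(i\geq1\).
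\end{proof}

So far \(M\) is nef only on \(Z\). The following general lemma produces a divisor which is nef everywhere.

\begin{lemma}
\label{nef}
Let \(P\) be a smooth projective variety, \(\cG\) a vector bundle of rank \(\gamma\), and \(s:\cG\to\cO_P\) a map with zero scheme \(Z\). Let \(M\) be a line bundle on \(P\) such that \(M|_Z\) is nef. Then there is a vector bundle \(\cE\) on \(P\) such that \(\cO_{\P(\cE)}(1)\) is nef and big, and
\[
H^i(P,\Sym^m\cE)\cong\HH^i(P,K(s)\otimes M^m)\qquad\text{for all \(i\geq1\) and \(m\geq\gamma\).}
\]
\end{lemma}

\begin{proof}
Let \(N\) be a sufficiently high power of an ample line bundle, so that:
\begin{enumerate}
\item[(a)] \(N\otimes(\cG\otimes M)^\vee\) is globally generated;
\item[(b)] \(H^i(P,\cH^{-k}(K(s))\otimes M^a\otimes N^j)=0\) for all \(i,j\geq1\) and \(a,k\geq0\);
\item[(c)] \(H^i(P,\bigwedge^k\cG\otimes M^a\otimes N^j)=0\) for all \(i,j\geq1\) and \(0\leq k\leq a<\gamma\).
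\end{enumerate}
Condition (b) can be achieved by Fujita vanishing on \(Z\), and the other two by Serre's theorems.

By (a), there is an inclusion of vector bundles \(t:\cG\otimes M\to N^{\oplus l}\) with locally free cokernel. After increasing \(l\) by one, we may assume that the last component of \(t\) is zero. Define the vector bundle \(\cE\) by
\[
0\to\cG\otimes M\xrightarrow{\ (s,\,t)\ }M\oplus N^{\oplus l}\to\cE\to0,
\]
and let \(\pi:\P(\cE)\to P\) be the projection.

To check nefness, work over \(\overline\Q\). Let \(\beta:\Gamma\to P\) be a map from a smooth projective curve, and let \(Q\) be a line bundle quotient of \(\beta^\ast\cE\). If the induced map \(\beta^\ast N^{\oplus l}\to Q\) is nonzero, then \(\deg Q\geq\deg\beta^\ast N\geq0\). Otherwise \(\beta^\ast M\to Q\) is surjective, and hence an isomorphism. The composite \(\beta^\ast(\cG\otimes M)\to Q\) vanishes, which now forces \(\beta^\ast s=0\). Thus \(\beta\) factors through \(Z\), and \(\deg Q=\deg\beta^\ast M\geq0\). This shows that \(\cE\) is nef.

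It follows that \(\cO(1)\otimes\pi^\ast N\) is ample. Since \(N\) is a direct summand of \(\cE\), the bundle \(\cO(1)\otimes\pi^\ast N^{-1}\) has a nonzero section. Their product \(\cO(2)\) is therefore big.

For the cohomology, we use the Koszul resolution of \(\Sym^m\cE\). Its term in degree \(-k\) is
\[
\textstyle\bigwedge^k(\cG\otimes M)\otimes\Sym^{m-k}(M\oplus N^{\oplus l})=\displaystyle\bigoplus_{j=0}^{m-k}\textstyle\bigwedge^k\cG\otimes M^{m-j}\otimes\Sym^j(N^{\oplus l}).
\]
The part of the differential coming from \(s\) preserves \(j\), and the part coming from \(t\) raises it by one. The resolution thus has a decreasing filtration by \(j\). Its \(j^{\text{th}}\) graded piece is a direct sum of copies of the complex formed by the terms with \(k\leq m-j\) in \(K(s)\otimes M^{m-j}\otimes N^j\).

Suppose that \(j\geq1\). If \(m-j\geq\gamma\), then no terms are omitted, and by (b) the cohomology sheaves of this complex have no higher cohomology. If \(m-j<\gamma\), then by (c) its terms have no higher cohomology. The complex lies in nonpositive degrees, so in both cases its hypercohomology vanishes in positive degrees. Consequently, for \(i\geq1\), the resolution has the same \(\HH^i\) as its quotient with \(j=0\). For \(m\geq\gamma\), that quotient is \(K(s)\otimes M^m\).
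\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Apply Lemma~\ref{nef} to the data of Lemma~\ref{koszul}. Let \(X=\P(\cE)\), and let \(D\) be a divisor in the class of \(\cO(1)\). Then \(X\) is smooth and rational, \(D\) is nef and big, and \(H^i(X,mD)=H^i(P,\Sym^m\cE)\). For \(m\gg0\), this group vanishes if \(i\geq2\), and for \(i=1\) it is \(\coker\Phi_m\) by Lemma~\ref{sheaf}.
\end{proof}

We must still find a difference system with a prescribed number of solutions. The one delicate point is to express the test ``\(b_j=0\)'' without introducing extra solutions.

\begin{lemma}
\label{system}
If \(f\) is computable in space \(O(\log m)\), then there is a difference system \(\Sigma\) with \(\sigma_\Sigma(m)=f(m)\) for \(m\gg0\).
\end{lemma}

\begin{proof}
Take the machine of Lemma~\ref{counter}. The unknowns are a function \(\eta\), and three functions \(\phi_q,\psi_q,\zeta_q\) for each nonterminal state \(q\). We use the notation \(\phi_{\mathrm{acc}}=0\) and \(\phi_{\mathrm{rej}}=\eta\). For a state \(q\) with the instruction to decrease, and with data \((j,q',q'')\), we impose
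\begin{align}
(b_j+1)\,\psi_q&=T_j^+\phi_{q''},\label{eqpsi}\\
(\bar b_j+1)\,\zeta_q&=T_j^-\psi_q,\label{eqzeta}\\
\phi_q&=2\,T_j^-\phi_{q'}+2\,(\phi_{q''}-\zeta_q).\label{eqphi}
\end{align}
For a state with the instruction to increase, we impose the same equations with \(b_j\) and \(\bar b_j\) exchanged, and with \(T_j^+\) and \(T_j^-\) exchanged. The last equation of \(\Sigma\) is
\begin{equation}
\label{eqstart}
\phi_{q_0}=0.
\end{equation}

Since \(b_j+1\) and \(\bar b_j+1\) never vanish, \eqref{eqpsi} and \eqref{eqzeta} simply define \(\psi_q\) and \(\zeta_q\) in terms of \(\phi_{q''}\). If \(b_j=0\), then \(\zeta_q(b)=0\). If \(b_j>0\), then evaluating \eqref{eqpsi} at \(b-e_j\) gives
\[
b_j\,\psi_q(b-e_j)=(\bar b_j+1)\,\phi_{q''}(b),
\]
and so \(\zeta_q(b)=\phi_{q''}(b)\). Equation \eqref{eqphi} therefore reads
\[
\phi_q(b)=\begin{cases}2b_j\,\phi_{q'}(b-e_j)&\text{if }b_j>0,\\ 2\,\phi_{q''}(b)&\text{if }b_j=0.\end{cases}
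\]
The other instruction is symmetric. In both cases, the value of \(\phi\) at a nonterminal pair \((q,b)\) is a positive even integer times its value at the next pair in the run.

Collect the values at all nonterminal pairs into one vector \(\phi\). The equations other than \eqref{eqstart} then take the form \((1-2G)\phi=G'\eta\), where \(G\) and \(G'\) are integer matrices and \(G\) is square. The determinant of \(1-2G\) is odd. Hence there is exactly one solution for each \(\eta\), even if the machine loops when started from some states other than \(q_0\).

Following the run from \((q_0,b)\), we find that \(\phi_{q_0}(b)=0\) if \(b\) is accepted, and that \(\phi_{q_0}(b)\) is a nonzero multiple of \(\eta(b)\) if \(b\) is rejected. So \eqref{eqstart} holds exactly when \(\eta\) is supported on the accepted tuples, of which there are \(f(m)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
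Apply Theorem~\ref{realization} to the system of Lemma~\ref{system}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
(1) For each of the listed numbers \(\alpha\), an integer \(a(k)\geq0\) with \(|a(k)-\alpha k|\leq1\) can be computed from \(k\) in space \(O(k)\), since only \(O(\log k)\) digits of \(\alpha\) are needed. Take \(f(m)=2^{a(\floor{\log_2m})}\).

(2) Let \(f\) be the characteristic function of the powers of \(2\). The series then differs from the lacunary series \(\sum_kt^{2^k}\) by a rational function.

(3) Enumerate the Turing machines and fix a universal machine. Set \(f(m)=1\) if, for some \(a\), the integer \(m\) is a power of the \(a^{\text{th}}\) prime and the simulation of the \(a^{\text{th}}\) machine on empty input finishes within \(\log_2m\) steps. Set \(f(m)=0\) otherwise. This function is computable in space \(O(\log m)\). Let \(k\) be the \(a^{\text{th}}\) prime. If the \(a^{\text{th}}\) machine does not halt, then \(f(km)=0\) for all \(m\). If it halts, then \(f(km)\) takes each of the values \(0\) and \(1\) infinitely often, and so is not eventually a polynomial. An algorithm as in (3) would therefore solve the halting problem.
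\end{proof}

\begin{remark}
The use of projective bundles to construct divisors with unusual asymptotic behavior goes back to Cutkosky~\cite{cutkoskyzariski}. It is also well known that linear differential equations with polynomial coefficients can encode arithmetic conditions on the exponents of their solutions; see Denef and Lipshitz~\cite{dl}. Example~\ref{curve} shows that such equations already appear in the cohomology of nef line bundles.
\end{remark}

We now show that some hypothesis on the complexity of \(f\) is needed. No positivity is required here.

\begin{proposition}
\label{converse}
Let \(D\) be a Cartier divisor on a projective variety \(X\) over \(\Q\), and let \(i\geq0\). The function \(m\mapsto h^i(X,mD)\) is bounded by a polynomial and computable in space \(O((\log m)^2)\).
\end{proposition}

\begin{proof}
Writing \(D\) as a difference of very ample divisors, embed \(X\) in some \(\P^a\times\P^c\) with \(a,c\geq1\), so that \(\cO_X(D)=\cO(1,-1)|_X\). By the syzygy theorem, \(\cO_X\) has a finite resolution by direct sums of line bundles \(\cO(u,v)\). After rescaling, its maps are matrices of polynomials with integer coefficients.

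For \(m\gg0\), each of the bundles \(\cO(u+m,v-m)\) has cohomology only in degree \(c\), where it has the usual basis of Laurent monomials. The groups \(H^i(X,mD)\) are the cohomology groups of the resulting complex of vector spaces, up to a shift. These spaces have dimension polynomial in \(m\). Each matrix entry of a differential is zero or one of the finitely many coefficients of the resolution, and it can be found from the exponents of the two monomials in space \(O(\log m)\).

It remains to compute the ranks of these matrices. The rank of an integer matrix \(G\) can be read from the characteristic polynomial of \(G^{\mathsf T}G\). This polynomial is computed by uniform circuits of polynomial size and depth \(O((\log m)^2)\)~\cite{cook}, and hence in space \(O((\log m)^2)\)~\cite{borodin}.
\end{proof}

\begin{remark}
We have not closed the gap between the space bounds in Theorem~\ref{main} and Proposition~\ref{converse}. Moreover, the dimension of \(X\) in our construction is large and depends on the machine which computes \(f\). We do not know which functions occur for nef and big divisors on threefolds.
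\end{remark}

\end{document}
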